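# Approximating Intersection Homology from Samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Intersection homology is the standard homology theory for singular spaces. Its definition uses a stratification, which a point cloud does not come with. We show that it can be read from two ordinary Vietoris–Rips complexes on a noisy sample, without locating a single singular point. The middle intersection Betti numbers of a polyhedral pseudomanifold, of any dimension and depth, are the numbers of large singular values of explicit matrices built from pairwise distances. Replacing $\ell^2$ by $\ell^p$ gives other perversities and, for all but finitely many $p$, a gap that is polynomial in the sampling error. The same matrices recover the intersection homology of complex projective varieties with isolated singularities.

## 1 Introduction

Data often lie near a space that is not a manifold. Ordinary homology describes such a space poorly. It cannot see that two spheres touching at a point are two separate sheets, and it loses Poincaré duality. Intersection homology [11] repairs both defects by limiting how chains may meet the singular strata. We ask how to infer it from an unlabelled, noisy sample.

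**Stratification learning.** Local homology was proposed as a way to find strata from samples in [3, 5]. Skraba and Wang [21] approximated it with Vietoris–Rips complexes, which can be built in any ambient dimension. They asked for sampling results that suit stratified spaces, where the reach vanishes. Later work recovers local homology [17], the canonical strata of a given cell complex [18], and mixtures of immersed manifolds [1].

Inference of intersection homology has lagged behind. Persistent intersection homology [4] takes a stratified complex as input. A Vietoris–Rips complex can have the right homotopy type and the wrong intersection homology [2], and the remedies in [2, 20] do not come with a general sampling theorem. Mäder and Waas [15] infer stratified homotopy types for certain spaces with two strata, and leave intersection homology to future work.

**Analysis and sampling.** Cheeger [7] showed that the $L^2$ forms on the regular part of a polyhedral pseudomanifold compute its middle intersection homology. Youssin [22] extended this to $L^p$. This suggests that bounded energy can stand in for a stratification. On manifolds, Whitney forms connect such continuous theories to discrete ones [9], and persistent Laplacians [16] bring Hodge theory to filtrations. In degree zero, graph Laplacians can separate intersecting manifolds [10].

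The difficulty on a singular space is that a finite complex near it carries the ordinary homology. Its small eigenvalues therefore include modes concentrated at the singularities. We remove these modes by averaging from a fine scale to a coarse one.

**Contributions.**

- We prove that intersection Betti numbers count the large singular values of an averaging map between two Vietoris–Rips complexes (Theorem 3). The space may be any polyhedral pseudomanifold with a metric bi-Lipschitz to the standard one. To our knowledge, no earlier published sampling theorem gives intersection homology for unlabelled samples of arbitrary depth.
- For the middle perversity this gives a cubic-time algorithm. It needs only the pairwise distances, the dimension and a bound on the sampling error.
- The main tool is a version of the Cheeger–Youssin theorem that holds at finite resolution, with error bounds (Theorem 2). Our cone estimates are modelled on theirs, but we do not use their theorems.
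- For complex projective varieties, the same singular values count $L^2$ cohomology whenever it is finite dimensional (Theorem 5).

## 2 Background

**Intersection Homology.** Let $K$ be a finite simplicial complex in which every simplex lies in a $d$-simplex and every $(d-1)$-simplex lies in exactly two. We realize $X=|K|$ in $\mathbb R^N$ with the vertices as basis vectors. We write $\operatorname{St}\sigma$ for the open star of $\sigma$, and $\operatorname{St}^\circ\sigma$ for this star with the open simplex $\sigma$ removed.

Fix $2\le p<\infty$ and put $p'=p/(p-1)$. We use the Goresky–MacPherson perversity
$$\bar q(c)=\lceil c/p\rceil-1 .$$
It is the upper middle perversity for $p=2$ and for $p$ slightly above $2$. It is zero for $p\ge d$.

Let $IH$ be singular intersection homology with real coefficients and perversity $\bar q$, for the filtration by skeleta of codimension at least two. We use three standard facts [13].

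- $IH$ has Mayer–Vietoris sequences for open sets.
- It is the homology of a point on stars of simplices of codimension at most one.
- Let $\sigma$ have codimension $c\ge2$, and put $k_c=c-1-\bar q(c)=\lfloor c/p'\rfloor$. Then the *cone formula* holds:
$$IH_k(\operatorname{St}\sigma)=0\quad(k\ge k_c),\qquad IH_k(\operatorname{St}^\circ\sigma)\xrightarrow{\ \cong\ }IH_k(\operatorname{St}\sigma)\quad(k<k_c).\tag{1}$$

Call $p$ *critical* if $c/p$ is an integer for some $2\le c\le d$. A *gauge* is one of the following functions on $(0,1]$, for $\ell=1,2,\dots$:
$$\omega_\ell(t)=t^{1/\ell}\quad(p\text{ not critical}),\qquad \omega_\ell(t)=1/\log^{(\ell)}(1/t)\quad(p\text{ critical}).$$
Here $\log^{(\ell)}$ is the $\ell$-th iterate of $\max(1,\log)$.

**Samples.** Let $\rho_X$ be a metric on $X$ that is within a factor $\kappa$ of the Euclidean one. Every Euclidean realization of $K$ gives such a metric. An *$\varepsilon$-sample* is a finite metric space $(P,\rho_P)$ with an unknown map $\pi:P\to X$ such that $\pi(P)$ is $\varepsilon$-dense and
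$$|\rho_P(a,b)-\rho_X(\pi a,\pi b)|\le\varepsilon\qquad(a,b\in P).$$
This includes Hausdorff noise in any ambient dimension.

**Vietoris–Rips Complexes and Energy.** For $t>0$, let $V_t\subseteq P$ be a maximal subset with pairwise distances at least $t$. Let $\mathcal R_t$ be the complex of subsets of $V_t$ of diameter at most $5t$. The *energy* of a real oriented $k$-chain on $\mathcal R_t$ is
$$\|z\|=t^{\,k-d/p'}\Big(\sum_\sigma|z(\sigma)|^p\Big)^{1/p}.$$

Take a fine scale $r$ and a coarse scale $s\ge5r$. For $a\in P$ and $v\in V_s$, let $\varphi_v(a)$ be proportional to $(2s-\rho_P(a,v))_+$, normalized so that $\sum_v\varphi_v(a)=1$. The *averaging map* $\Phi:C_k(\mathcal R_r)\to C_k(\mathcal R_s)$ is the chain map
$$\Phi[a_0,\dots,a_k]=\sum_{v_0,\dots,v_k}\varphi_{v_0}(a_0)\cdots\varphi_{v_k}(a_k)\,[v_0,\dots,v_k].$$

For $0<\eta\le1$, the following norm on $C_k(\mathcal R_s)$ discounts boundaries that are cheap to fill:
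$$F_\eta(y)=\min_w\big(\|y-\partial w\|^2+\eta^2\|w\|^2\big)^{1/2}.$$
Our invariants are
$$\gamma_j=\max_{\dim Z=j}\ \min_{0\ne z\in Z}\frac{F_\eta(\Phi z)}{\|z\|},$$
where $Z$ ranges over subspaces of the $k$-cycles of $\mathcal R_r$. We set $\gamma_0=\infty$, and $\gamma_j=0$ if there is no such subspace. For $p=2$, the $\gamma_j$ are the singular values of $(I+\eta^{-2}\partial\partial^*)^{-1/2}\Phi$ restricted to cycles.

Two examples with $d=p=2$ show the idea.

- On two touching spheres, the difference of the two uniform measures is a boundary. But any filling sends unit flow through the contact point, at an energy of order $\sqrt{\log(1/s)}$. So $F_\eta$ retains this class.
- On a pinched torus, a fine cycle of unit energy carries only $O(1/\sqrt{\log(1/r)})$ flow through the pinch. After averaging to a much coarser scale, this class is almost invisible.

**Currents.** Currents appear only in the proofs. All of them are compactly supported and normal, meaning that $T$ and $\partial T$ have finite mass [12, §4.1]. We write $|T|$ for the mass measure and $\mathbf M(T)$ for the total mass. Normal currents can be pushed forward by Lipschitz maps. They can also be contracted with forms $\alpha=f_0\,df_1\wedge\dots\wedge df_j$ made of Lipschitz functions, and
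$$\partial(T\llcorner\alpha)=(-1)^j(\partial T\llcorner\alpha-T\llcorner d\alpha).$$

For a measure $\mu$ on a $d$-dimensional space $Y$, define its energy at *resolution* $t$ by
$$N_t(\mu)=t^{-d/p'}\Big(\sum_Q\mu(Q)^p\Big)^{1/p}.$$
Here $Q$ ranges over the half-open cubes of the ambient grid of side $t$. Put $N_t(T)=N_t(|T|)$.

For each $Y$ used below, and for $a\ge t$, the $O(t)$-neighborhood of $Y$ meets $O((a/t)^d)$ such cubes inside any ball $B_a$ of radius $a$. For measures in that neighborhood, Hölder's inequality gives
$$\mu(B_a)\le Ca^{d/p'}N_t(\mu),\qquad N_a(\mu)\le CN_t(\mu),\qquad N_t(\mu)\le t^{-d/p'}\mathbf M(\mu).\tag{2}$$
We also use *locality*: if $\nu(B(x,t))\le C\mu(B(x,Ct))$ for all $x$, then $N_t(\nu)\le C'N_t(\mu)$. Constants $C$ may change from line to line.

## 3 Approximating Intersection Homology: Polyhedra

We proceed in three steps.

- First, we translate between Vietoris–Rips chains and currents, with bounded energy.
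- Second, we show that currents of bounded energy at a finite resolution compute $IH$, up to small errors that are measured at a coarser resolution.
- Last, we combine the two to bound the $\gamma_j$.

**Lemma 1.** *Let $4\varepsilon\le r\le s^2$ with $s$ small, and let $t\in\{r,s\}$. There are chain maps $G_t$ from $C_*(\mathcal R_t)$ to currents on $X$, and $D_t$ in the opposite direction, with the following properties. The constants depend only on $K,\kappa,p$.*

1. *$N_t(G_tz)\le C\|z\|$ and $\|D_tT\|\le CN_t(T)$.*
2. *For every cycle $T$, we have $T-G_tD_tT=\partial W$ with $N_t(W)\le CN_t(T)$.*
3. *For every cycle $z$ of $\mathcal R_r$, we have $\Phi z-D_sG_rz=\partial w$ with $\|w\|\le C\|z\|$.*
4. *If $T$ is a cycle and $\Phi D_rT=e+\partial w$, then $T=G_se+\partial W$ with $N_s(W)\le C(N_r(T)+\|w\|)$.*

*Proof sketch.* The map $G_t$ fills in each simplex, and $D_t$ integrates Whitney forms. The homotopies are explicit and local. Appendix A.1 gives the details. ∎

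From now on we fix $k$ and write $\beta=\dim IH_k(X)$.

**Theorem 2.** *There are $k$-cycles $T_1,\dots,T_\beta$ on $X$ with $\sup_{t\le1}N_t(T_i)<\infty$, a gauge $\omega$ and a constant $C$, such that the following hold for all small $t$.*

*(a) Every $k$-cycle $T$ on $X$ with $N_t(T)\le1$ can be written as*
$$T=\sum\lambda_iT_i+\partial W+E,\qquad N_{\omega(t)}(W)\le C,\qquad \mathbf M(E)\le\omega(t).$$

*(b) If $\sum\lambda_iT_i=E+\partial W$ on $X$, with $|\lambda|=1$ and $N_t(W)\le1/\omega(t)$, then $N_t(E)\ge1/C$.*

*Proof sketch.* Sequences of currents of bounded energy, modulo sequences of negligible mass, form a chain complex with Mayer–Vietoris sequences. In a cone, a cycle of high degree can be pulled to the apex with bounded energy. A chain of low degree can be pushed away from the apex, after cutting off a negligible piece. The dividing degree is $c/p'$, so this complex satisfies (1). Appendix A.2 gives the full proof. ∎

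**Theorem 3.** *There are constants $C,s_0>0$ and a gauge $\omega$, depending only on $K,\kappa,p$, with the following property. For every $\varepsilon$-sample of $X$ and all parameters with*
$$4\varepsilon\le r,\qquad \omega(r)\le s\le s_0,\qquad \omega(s)\le\eta\le1,$$
*we have*
$$\gamma_\beta\ge1/C\qquad\text{and}\qquad\gamma_{\beta+1}\le C\eta .$$

*Proof.* Let $\omega'$ be the gauge of Theorem 2. Choose $\omega$ so that $\omega(t)\ge\max(\sqrt t,\ \omega'(t)^{1/(d+1)})$ for small $t$. Then $r\le s^2$ and $s\le\eta$.

*Upper bound.* Let $z$ be a cycle of $\mathcal R_r$ with $\|z\|=1$. Apply Theorem 2(a) to a constant multiple of $G_rz$, and then apply $D_s$. With $w$ from Lemma 1(3), we get
$$\Phi z-\sum\lambda_iD_sT_i=D_sE+\partial(D_sW+w).$$
Since $s\ge\omega'(r)$, (2) gives $\|D_sW+w\|\le C$. It also gives
$$\|D_sE\|\le Cs^{-d}\omega'(r)\le Cs\le C\eta .$$
So for every cycle $z$, the $F_\eta$-distance from $\Phi z$ to the span $H$ of the $D_sT_i$ is at most $C\eta\|z\|$.

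Now let $\dim Z=\beta+1$. We may assume that $\Phi$ is injective on $Z$, so that $\dim\Phi Z>\dim H$. In a normed space, a finite-dimensional subspace of larger dimension than $H$ contains a nonzero vector whose distance to $H$ equals its norm [14, IV, Lemma 2.3]. Hence some nonzero $z\in Z$ has $F_\eta(\Phi z)\le C\eta\|z\|$.

*Lower bound.* For $|\lambda|=1$, put $T=\sum\lambda_iT_i$ and $z=D_rT$. Then $z$ is a cycle and $\|z\|\le C$. Write $f=F_\eta(\Phi z)$, and suppose that $f\le1$. Then $\Phi z=e+\partial w$ with $\|e\|\le f$ and $\|w\|\le1/\eta$.

Lemma 1(4) gives $T=G_se+\partial W$ with $N_s(W)\le C/\eta$. This is at most $1/\omega'(s)$ once $s_0$ is small. Theorem 2(b) now gives $1/C\le N_s(G_se)\le Cf$. So $\lambda\mapsto z$ is injective, and its image shows that $\gamma_\beta\ge1/C$. ∎

If $p$ is not critical, we may take $s$ and $\eta$ to be powers of $\varepsilon$. The gap is then polynomial. Every perversity $\lceil c/p\rceil-1$, including the upper middle one, arises from a non-critical exponent, because a slight increase of $p$ does not change it.

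**Computation.** Take $p=2$ and
$$r=4\varepsilon,\qquad s=1/\log^*(1/r),\qquad \eta=1/\log^*(1/s),$$
where $\log^*x$ is the number of logarithms needed to bring $x$ down to $1$. These parameters eventually satisfy the conditions of Theorem 3 for every gauge. So for every $X$ and all small $\varepsilon$, *the number of singular values above $\sqrt\eta$ is the $k$-th upper middle intersection Betti number of $X$.*

This number is the positive index of the quadratic form $F_\eta(\Phi z)^2-\eta\|z\|^2$ on cycles. Both complexes have bounded degree, so Gaussian elimination finds it in $O(|P|^3)$ arithmetic operations. The implied constant depends on $K$ and $\kappa$, and not on the ambient dimension of the data.

## 4 Approximating Intersection Homology: Projective Varieties

Let $X$ now be a complex projective variety of pure real dimension $d$. Place it in $\mathbb R^N$ by a smooth embedding of projective space. Let $\rho_X$ be the Euclidean distance, and take $p=2$. Such a space may have cusps and tangent sheets, so Theorem 3 need not apply.

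Let $H^*_{(2)}$ be the cohomology of the $L^2$ forms on the regular part whose distributional derivative is in $L^2$. Cheeger, Goresky and MacPherson [8] conjectured that this is the middle intersection cohomology of $X$. Ohsawa [19] proved it for isolated singularities.

**Lemma 4.** *Integration identifies the $L^2$ complex in degree $d-k$ with the $k$-currents $T$ on $X$ for which $\sup_tN_t(T)$ and $\sup_tN_t(\partial T)$ are finite. The quantity $\sup_tN_t$ is comparable to the $L^2$ norm.*

*Proof.* For $x\in X$ and small $t$, the volume of $X\cap B(x,t)$ is comparable to $t^d$, by Lelong's lower bound and the degree bound. So $\sup_tN_t(\mu)$ is finite exactly when $\mu$ has an $L^2$ density, and it is then comparable to the norm of that density.

If a smooth function $f$ vanishes on $X$, then $T\llcorner df=f\,\partial T-\partial(fT)=0$. Thus $T$ is tangent to the regular part, and it is given by an $L^2$ form with $L^2$ derivative.

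Conversely, the singular set has real codimension at least two, so its $t$-neighborhood in $X$ has volume $O(t^2)$. Logarithmic cutoffs give functions $\chi_j$ that vanish near it, with $0\le\chi_j\le1$, $\chi_j\to1$ almost everywhere, and $\|d\chi_j\|_{L^2}\to0$. Hence Stokes' formula for a form in the $L^2$ complex, tested against a smooth ambient form, has no boundary term. ∎

**Theorem 5.** *Suppose that $\beta=\dim H^{d-k}_{(2)}$ is finite. There is a constant $C$ with the following property. Let $0<\eta\le1$, let $s$ be small in terms of $\eta$, and let $r$ be small in terms of $s$ and $\eta$. Then every $\varepsilon$-sample with $4\varepsilon\le r$ satisfies*
$$\gamma_\beta\ge1/C\qquad\text{and}\qquad\gamma_{\beta+1}\le C\eta .$$
*In particular, if $X$ has isolated singularities, this holds with $\beta=\dim IH_k(X)$.*

*Proof.* Lemma 1 remains valid if currents at scale $t$ are allowed to lie within $Ct$ of $X$; see the end of Appendix A.1. Since $\beta$ is finite, the $L^2$ boundaries form a closed subspace of the $L^2$ cycles. Let $T_1,\dots,T_\beta$ be an orthonormal basis of its orthogonal complement. By the open mapping theorem, every $L^2$ cycle has the form $T=\sum\lambda_iT_i+\partial W$ with $\|W\|_{L^2}\le C\|T\|_{L^2}$.

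We will use the following consequence of (2). Suppose that currents lie within $Ct_n$ of $X$, where $t_n\to0$, and have $N_{t_n}\le A$. Then a subsequence converges weakly to a current on $X$ with $\sup_tN_t\le CA$.

*Upper bound.* Fix $s$ and $\eta$. Take any sequence of samples with $r_n\to0$, and cycles $z_n$ of unit energy. Along a subsequence, $G_{r_n}z_n$ converges weakly to an $L^2$ cycle $T=\sum\lambda_iT_i+\partial W$ of bounded norm.

These are cycles of bounded mass, so they also converge in the flat norm [12, 4.2.17]. The map $D_s$ evaluates a current on boundedly many forms made of uniformly Lipschitz functions. Hence $\|D_s(G_{r_n}z_n-T)\|\to0$. By Lemma 1(3),
$$F_\eta\Big(\Phi z_n-\sum\lambda_iD_sT_i\Big)\le C\eta+o(1).$$
It follows that, for small $r$, every unit cycle maps to within $2C\eta$ of the span of the $D_sT_i$. We conclude as in Theorem 3.

*Lower bound.* Fix $\eta$. Suppose that $s_n\to0$ and $r_n\le s_n^2$, and that unit vectors $T^n$ in the span of the $T_i$ satisfy $F_\eta(\Phi D_{r_n}T^n)\le f\le1$. Lemma 1(4) gives
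$$T^n=E_n+\partial W_n,\qquad N_{s_n}(E_n)\le Cf,\qquad N_{s_n}(W_n)\le C/\eta .$$
Along a subsequence we obtain $T=E+\partial W$ in the $L^2$ complex, with $\|E\|_{L^2}\le Cf$. Here $T$ is a unit vector orthogonal to all boundaries. So $1\le Cf$, with $C$ independent of $\eta$. This gives the lower bound for small $s$.

The last sentence of the theorem follows from [19] and Poincaré duality. ∎

## 5 Discussion

Vietoris–Rips complexes hold more than the homotopy type of a singular space. Once chains are weighted by energy and compared at two scales, they also hold its intersection homology. No strata have to be found first.

The results have several limits.

- The coefficients are real.
- The constants come from a compactness argument and are not explicit.
- The efficient algorithm is for $p=2$, where our gauge is an iterated logarithm. The touching spheres suggest that one logarithm is unavoidable.
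- The polynomial gap is for non-critical $p$, where we do not know how to compute the $\gamma_j$ efficiently.
- Theorem 5 has no rate. For non-isolated singularities, identifying its limit with intersection homology requires the conjecture of [8].

Is one logarithm always enough for $p=2$? Can the polynomial gap be exploited in polynomial time? Can the signature of a Witt space be recovered from the same singular vectors?

## References

1. E. Aamari, C. Berenfeld. A theory of stratification learning. arXiv:2405.20066.
2. M. Banagl, T. Mäder, F. Sadlo. Stratified formal deformations and intersection homology of data point clouds. arXiv:2005.11985.
3. P. Bendich, D. Cohen-Steiner, H. Edelsbrunner, J. Harer, D. Morozov. Inferring local homology from sampled stratified spaces. FOCS 2007.
4. P. Bendich, J. Harer. Persistent intersection homology. *Found. Comput. Math.* 11 (2011).
5. P. Bendich, B. Wang, S. Mukherjee. Local homology transfer and stratification learning. SODA 2012.
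6. R. Bott, L. Tu. *Differential Forms in Algebraic Topology.* Springer, 1982.
7. J. Cheeger. On the Hodge theory of Riemannian pseudomanifolds. *Proc. Sympos. Pure Math.* 36 (1980).
8. J. Cheeger, M. Goresky, R. MacPherson. $L^2$-cohomology and intersection homology of singular algebraic varieties. *Ann. of Math. Stud.* 102 (1982).
9. J. Dodziuk. Finite-difference approach to the Hodge theory of harmonic forms. *Amer. J. Math.* 98 (1976).
10. N. García Trillos, P. He, C. Li. Large sample spectral analysis of graph-based multi-manifold clustering. *JMLR* 24 (2023).
11. M. Goresky, R. MacPherson. Intersection homology theory. *Topology* 19 (1980).
12. H. Federer. *Geometric Measure Theory.* Springer, 1969.
13. G. Friedman. *Singular Intersection Homology.* Cambridge University Press, 2020.
14. T. Kato. *Perturbation Theory for Linear Operators.* Springer, 1966.
15. T. Mäder, L. Waas. From samples to persistent stratified homotopy types. arXiv:2206.08926.
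16. F. Mémoli, Z. Wan, Y. Wang. Persistent Laplacians: properties, algorithms and implications. *SIAM J. Math. Data Sci.* 4 (2022).
17. Y. Mileyko. Another look at recovering local homology from samples of stratified sets. arXiv:1811.09033.
18. V. Nanda. Local cohomology and stratification. arXiv:1707.00354.
19. T. Ohsawa. Cheeger–Goreski–MacPherson's conjecture for the varieties with isolated singularities. *Math. Z.* 206 (1991).
20. B. Rieck, M. Banagl, F. Sadlo, H. Leitte. Persistent intersection homology for the analysis of discrete data. arXiv:1907.13485.
21. P. Skraba, B. Wang. Approximating local homology from samples. arXiv:1206.0834.
22. B. Youssin. $L^p$ cohomology of cones and horns. *J. Differential Geom.* 39 (1994).

## A Detailed Proofs

### A.1 Lemma 1

In the metric $\rho_X$, the points of $\pi(V_t)$ are $3t/4$-separated and $3t/2$-dense. So a ball of radius $a\ge t$ contains $O((a/t)^d)$ of them, and $\mathcal R_t$ has bounded degree.

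**Part 1.** Let $g$ be a Lipschitz retraction of a neighborhood of the polyhedron $X$ onto $X$. Put
$$G_t[v_0,\dots,v_k]=g_*[\pi v_0,\dots,\pi v_k].$$
This current has mass $O(t^k)$ and lies within $O(t)$ of $\pi v_0$. The first bound follows.

For a Lipschitz partition of unity $\psi=(\psi_v)$, write $\alpha_{v_0\dots v_j}=\psi_{v_0}\,d\psi_{v_1}\wedge\dots\wedge d\psi_{v_j}$. For $j\ge1$,
$$\sum_{v_0}\alpha_{v_0\dots v_j}=d\alpha_{v_1\dots v_j},\qquad \sum_{v_i}\alpha_{v_0\dots v_j}=0\quad(1\le i\le j).\tag{3}$$
By (3), the following is a chain map:
$$D^\psi T=\sum_{v_0,\dots,v_k}T(\alpha_{v_0\dots v_k})\,[v_0,\dots,v_k].$$

Let $D_t=D^\psi$, where $\psi_v(x)$ is proportional to $(2t-\rho_X(x,\pi v))_+$ for $v\in V_t$. These functions are $O(1/t)$-Lipschitz. A coefficient of $D_tT$ vanishes unless the corresponding supports meet, and then the vertices span a simplex of $\mathcal R_t$. Each coefficient is at most $Ct^{-k}|T|(B(\pi v_0,Ct))$ in absolute value. The second bound follows.

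**Part 2.** We use the Čech–de Rham zigzag, as in [6, §9]. Let $v*S$ be the cone over $S$ with apex $\pi v$. Regard real numbers as currents of dimension $-1$, with $\partial S=S(1)$ in dimension $0$. Then $\partial(v*S)=S-v*\partial S$. Put $B_{-1}=T$ and
$$W_j=\sum v_0*\dots*v_j*(T\llcorner\alpha_{v_0\dots v_j}),\qquad B_j=\sum v_0*\dots*v_j*(T\llcorner d\alpha_{v_0\dots v_j}).$$

Since $T$ is a cycle, (3) gives $\partial W_j=B_{j-1}+B_j$ for $j<k$, and
$$\partial W_k=B_{k-1}+(-1)^{k+1}\sum T(\alpha_{v_0\dots v_k})[\pi v_0,\dots,\pi v_k].$$
So $W=g_*\sum_{j=0}^k(-1)^jW_j$ has boundary $T-G_tD_tT$. Each term of $W_j$ lies within $O(t)$ of $\pi v_0$ and has mass at most $Ct^{j+1}t^{-j}|T|(B(\pi v_0,Ct))$. Locality gives the bound.

**Part 3.** Let $\sigma=[a_0,\dots,a_k]$ be a simplex of $\mathcal R_r$, with barycentric coordinates $u_i$ on $\Delta^k$. Let $\psi$ be the partition used for $D_s$. On $[0,1]\times\Delta^k$, consider the partition of unity
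$$\theta_v(\tau,u)=(1-\tau)\sum_iu_i\varphi_v(a_i)+\tau\,\psi_v\Big(g\Big(\sum_iu_i\pi a_i\Big)\Big).$$

At $\tau=1$ we have $D^\theta\Delta^k=D_sG_r\sigma$. At $\tau=0$ we have $D^\theta\Delta^k=\Phi\sigma$. To see this, expand multilinearly. Only permutations of $(0,\dots,k)$ contribute, and each contributes $\Phi\sigma/(k+1)!$. The construction is compatible with faces, so $h\sigma=D^\theta([0,1]\times\Delta^k)$ defines a chain homotopy between $\Phi$ and $D_sG_r$.

All vertices involved lie within $2s+O(r)\le5s/2$ of $a_0$, so $h\sigma$ is a chain of $\mathcal R_s$. Each $\theta_v$ is $O(1)$-Lipschitz in $\tau$ and $O(r/s)$-Lipschitz in $u$. Hence $h\sigma$ has $O(1)$ nonzero coefficients, each of size $O((r/s)^k)$. Each coarse simplex receives contributions from $O((s/r)^d)$ fine ones. Hölder's inequality gives $\|hz\|\le Cs\|z\|$.

**Part 4.** By parts 2 and 3,
$$\Phi D_rT=D_sT-\partial D_sW_1+\partial w_1,\qquad G_sD_sT=T-\partial W_2,$$
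where $N_r(W_1)$, $\|w_1\|$ and $N_s(W_2)$ are at most $CN_r(T)$. Apply $G_s$ to the first identity, and take
$$W=G_sw+W_2+G_sD_sW_1-G_sw_1 .$$

For a variety, take $g$ to be the identity, and define $\psi_v$ by the same formula within $t/4$ of $X$. The map $D_s$ is only applied to currents within $O(r)$ of $X$, so the proof is unchanged. ∎

### A.2 Theorem 2

**Asymptotic chains.** Fix a positive sequence $r_n\to0$ and a non-principal ultrafilter on $\mathbb N$. Statements about sequences are meant for a set of indices in the ultrafilter, and we omit the index $n$.

A real sequence is *negligible* if its absolute value is at most $\omega_\ell(r_n)$ for some $\ell$. Sums and positive powers of negligible sequences are negligible. Let $\Lambda$ be the ring of bounded sequences modulo negligible ones. This is modelled on Robinson's asymptotic numbers.

Let $U$ be open in $X$, or in a link, a cone over a link, or a product of one of these with a Euclidean space. Consider sequences of currents $T$ supported in a fixed compact subset of $U$.

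- Call $T$ *bounded* if $N_t(T)=O(1)$ for some positive negligible sequence $t$.
- Call $T$ *negligible* if $\mathbf M(T)$ is negligible.

By (2), we may always enlarge $t$, and negligible currents are bounded. Define a complex of $\Lambda$-modules
$$\mathcal B(U)=\{T:\ T,\partial T\text{ bounded}\}\ /\ \{T:\ T,\partial T\text{ negligible}\}.$$

Let $\mathcal L(U)$ be the complex of single currents $T$ in $U$ for which $N_t(T)$ and $N_t(\partial T)$ are bounded uniformly in $t\le1$. There is a natural map $\mathcal L(U)\otimes\Lambda\to\mathcal B(U)$. Both complexes are invariant under locally bi-Lipschitz homeomorphisms.

**Lemma 6.** *The complex $\mathcal B$ has Mayer–Vietoris sequences for open sets. For both $\mathcal B$ and $\mathcal L$, the projection $\mathbb R\times U\to U$ induces an isomorphism in homology.*

*Proof.* Multiplication by a fixed Lipschitz function $\chi$ preserves both classes in the definition of $\mathcal B$, because $\partial(\chi T)=\chi\,\partial T-T\llcorner d\chi$. Partitions of unity therefore give the short exact Mayer–Vietoris sequence for each class, and hence for the quotient.

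Let $J$ be a bounded interval. For measures $\mu$ on $J\times U$ and $\nu$ on $U$, Hölder's inequality and the definition of $N_t$ give
$$N_t(\mathrm{pr}_*\mu)\le CN_t(\mu),\qquad N_t(\mathrm{Leb}_J\times\nu)\le CN_t(\nu).\tag{4}$$
Each $N_t$ is taken with the dimension of its own space.

The map $S\mapsto\int_0^1\{y\}\times S\,dy$ is a section of $\mathrm{pr}_*$. The straight-line homotopy from $T$ to $\{y\}\times\mathrm{pr}_*T$ has mass measure at most $\mathrm{Leb}_J\times\mathrm{pr}_*|T|$, for a suitable $J$. Averaging over $y\in[0,1]$ gives a chain homotopy. By (4), all these operators are bounded in energy, and they are also bounded in mass. ∎

Let $\sigma$ have codimension $c\ge2$ and link $L$. Let $Y$ be the infinite cone over $L$, with apex $0$. Fix a vertex $v_0$ of $\sigma$. The coordinates $\log(x_v/x_{v_0})$ for $v\in\sigma\setminus v_0$, and $x_u/x_{v_0}$ for $u\notin\sigma$, give a locally bi-Lipschitz identification
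$$(\operatorname{St}\sigma,\ \operatorname{St}^\circ\sigma)\cong\mathbb R^{d-c}\times(Y,\ Y\setminus0).$$
The dilation $h_\tau(y)=\tau y$ of $Y$ satisfies
$$N_t(h_{\tau*}\mu)=\tau^{-c/p'}N_{t/\tau}(\mu).\tag{5}$$

**Lemma 7.**

1. *$H_k(\mathcal B(Y))=0$ and $H_k(\mathcal L(Y))=0$ for $k\ge k_c$.*
2. *$H_j(\mathcal B(Y),\mathcal B(Y\setminus0))=0$ for $j<c/p'$.*
3. *Suppose that $j=c/p'$ is an integer, and that $H_{j-1}(\mathcal B(Y\setminus0))$ is a free $\Lambda$-module of finite rank. Then it injects into $H_{j-1}(\mathcal B(Y))$.*

*Proof.* **(1)** The cone $0*T$ over a $k$-current has mass measure at most $C\int_0^1\tau^kh_{\tau*}|T|\,d\tau$. By (5) and (2),
$$N_t(0*T)\le CN_t(T)\int_0^1\tau^{k-c/p'}d\tau .$$
The integral is finite for $k\ge k_c$. Since $k_c\ge1$, we have $T=\partial(0*T)+0*\partial T$. For a cycle of $\mathcal B$ the last term is negligible, and for a cycle of $\mathcal L$ it is zero.

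**(2)** Let $T$ be a bounded $j$-current with $\partial T=Z+E$. Here $E$ is negligible, and $Z$ is bounded and supported away from $0$. After a fixed dilation, $Z$ lies in $|y|>1$.

Choose a negligible $t$ with $N_t(T)=O(1)$ and $\mathbf M(E)\le t$. Put $a=t^{1/(2d)}$. We use two cutoffs.

- $\chi$ is $(1/a)$-Lipschitz, equal to $0$ on $|y|\le a$ and to $1$ on $|y|\ge2a$.
- $\zeta$ is fixed, equal to $1$ on $|y|\le1/2$ and to $0$ on $|y|\ge1$.

Let $HS$ be the current swept out by $h_{\tau*}S$ for $1\le\tau\le1/a$. Thus $\partial HS+H\partial S=h_{1/a*}S-S$, and
$$|HS|\le\int_1^{1/a}\tau^{\dim S}\,h_{\tau*}\big(|y|\,|S|\big)\,d\tau .\tag{6}$$
A point whose image under $h_\tau$ lies in the unit ball has $|y|\le1/\tau$. So by (5), the part of $H(\chi T)$ in the unit ball has
$$N_{t/a}\le CN_t(T)\int_1^{\infty}\tau^{\,j-1-c/p'}d\tau=O(1).$$
Hence $W=\zeta H(\chi T)$ and $H(\chi T)\llcorner d\zeta$ are bounded.

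The factor $\zeta$ kills $h_{1/a*}(\chi T)$ and $H(\chi Z)$. Therefore $T=-\partial W+O+E'$, where
$$O=(1-\zeta)T-H(\chi T)\llcorner d\zeta,\qquad E'=(1-\chi)T-\zeta H(\chi E)+\zeta H(T\llcorner d\chi).$$
The current $O$ is bounded and supported away from $0$. By (2) and (6), the three terms of $E'$ have masses
$$O(a^{c/p'}),\qquad O(a^{-j}t),\qquad O(a^{1-j}\cdot a^{c/p'-1}).$$
The last two terms are absent when $j=0$. All three are negligible, because $j<c/p'$.

Finally, take a fixed cutoff $\zeta'$ that equals $1$ near $0$ and is supported in $|y|<1/4$. Move $(1-\zeta')E'$ into $O$. The remainder $\zeta'E'$ has boundary $\zeta'E-E'\llcorner d\zeta'$, which is negligible. So $T$ is a relative boundary.

**(3)** Here $p$ is critical. Call a positive sequence *moderate* if its reciprocal is not negligible. For the critical gauges, the following hold:

- $\log^*(1/r_n)$ is moderate;
- products and powers of moderate sequences are moderate;
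- if $m$ is moderate, so is $2^{dm}$;
- a moderate sequence times a negligible one is negligible.

Let $z$ be a cycle of $\mathcal B(Y\setminus0)$ with $\partial T=z+E$, where $N_t(T)=O(1)$ and $t,E$ are negligible. We may assume that $z$ lies in $|y|>1$. By Lemma 6, the radial projection $q:Y\setminus0\to L$ induces an isomorphism in homology. Let $\lambda$ be the coordinate vector of $[q_*z]$ in a basis of the free module. Suppose that $|\lambda|$ is not negligible. Then
$$m=\big\lceil(\log^*(1/r_n)/|\lambda|)^p\big\rceil$$
is moderate.

Let $S_i$ be the shell $2^{-i-1}<|y|\le2^{-i}$. Let $S$ be a $b$-dimensional current of finite mass carried by $S_i$, with $i\le m$. Dilating by $2^i$ and using (5), (4) and (2) gives
$$N_{2^mt}(q_*S)\le C\,2^{i(b-c/p')}N_t(S).\tag{7}$$
The resolution $2^mt$ is negligible.

We have $\sum_iN_t(|T|\llcorner S_i)^p\le N_t(T)^p$. So some $1\le i\le m$ has $N_t(|T|\llcorner S_i)\le Cm^{-1/p}$. Let $\chi$ be an $O(2^i)$-Lipschitz radial cutoff that rises from $0$ to $1$ in the interior of this shell. Put $A=q_*(\chi T)$ and $B=q_*(T\llcorner d\chi)$. Then
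$$q_*z=\partial A+B-q_*(\chi E).$$
Since $j=c/p'$, (7) gives
$$N_{2^mt}(A)\le Cm,\qquad N_{2^mt}(B)\le Cm^{-1/p}.$$
The currents $q_*(\chi E)$ and $\partial B=-q_*(E\llcorner d\chi)$ have mass $O(2^{dm}\mathbf M(E))$, so they are negligible.

Thus $A/m$ is a chain of $\mathcal B(L)$, and $m^{1/p}B$ is a cycle of $\mathcal B(L)$. In homology,
$$m^{-1}[q_*z]=m^{-1-1/p}\,[m^{1/p}B].$$
Taking coordinates and multiplying by $m$, we find that $|\lambda|\le Cm^{-1/p}$ up to a negligible error. But $m^{-1/p}=o(|\lambda|)$. So $|\lambda|$ is negligible, a contradiction. Hence $[z]=0$. ∎

**Lemma 8.** *There are cycles $T_1,\dots,T_\beta\in\mathcal L_k(X)$, independent of the sequence $(r_n)$, that form a basis of the $\Lambda$-module $H_k(\mathcal B(X))$.*

*Proof.* We build a finite-dimensional real chain complex $\mathcal F$ whose generators are labelled by simplices of $K$. For an open union $U$ of open simplices, $\mathcal F(U)$ is spanned by the generators labelled in $U$. We treat the simplices $\sigma$ in order of increasing codimension $c$.

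- If $c=0$, add one generator of degree $0$.
- If $c=1$, add one generator of degree $1$. Its boundary is the difference of the generators of the two adjacent $d$-simplices.
- If $c\ge2$, then for each $i\ge k_c$ choose cycles that form a basis of $H_i(\mathcal F(\operatorname{St}^\circ\sigma))$. For each of them, add a generator of degree $i+1$ with that boundary.

The complex $\mathcal F$ has Mayer–Vietoris sequences and satisfies (1). It has the homology of a point on stars of codimension at most one.

Let $\mathcal G$ be either the singular intersection chain complex or $\mathcal L$. We construct a chain map $\mathcal F\to\mathcal G(X)$ that sends generators labelled $\sigma$ into $\mathcal G(\operatorname{St}\sigma)$. For $c=0$, choose a $0$-chain of total weight one. For $c\ge1$, the boundary of a generator already maps to a cycle of $\mathcal G(\operatorname{St}\sigma)$, and we choose a filling there. For $c=1$ a filling exists because the star is a copy of $\mathbb R^d$ and the cycle has total weight zero. For $c\ge2$ it exists by (1), or by Lemmas 6 and 7(1).

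We claim that the resulting maps
$$H(\mathcal F(U))\to IH(U),\qquad H(\mathcal F(U))\otimes\Lambda\to H(\mathcal B(U))$$
are isomorphisms. We use induction on the number of simplices in $U$.

Suppose that $U$ is nonempty and is not a star. Choose a minimal simplex $\sigma$ of $U$. Then $U$ is the union of the smaller sets $\operatorname{St}\sigma$ and $U\setminus\sigma$, and Mayer–Vietoris applies.

Suppose that $U=\operatorname{St}\sigma$. If $c\le1$, Lemma 6 reduces the claim to the case of a point. If $c\ge2$, the claim holds for $\operatorname{St}^\circ\sigma$ by induction. In particular, $H(\mathcal B(\operatorname{St}^\circ\sigma))$ is free of finite rank. Lemmas 6 and 7 now show that $\mathcal B$ satisfies (1) at $\sigma$. All three theories satisfy (1), so the claim passes from $\operatorname{St}^\circ\sigma$ to $\operatorname{St}\sigma$.

Taking $U=X$ gives $\dim H_k(\mathcal F)=\beta$. Let the $T_i$ be the images in $\mathcal L$ of cycles that form a basis of $H_k(\mathcal F)$. ∎

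**Proof of Theorem 2.** Use the cycles of Lemma 8. Both assertions become weaker when $C$ and the index of the gauge increase. So it suffices to prove them separately.

Suppose that (a) fails. For each $n$, choose $r_n<1/n$ and a cycle $T^n$ that violates (a) with $t=r_n$, $C=n$ and $\omega=\omega_n$. The sequence $(T^n)$ is a cycle of $\mathcal B(X)$. Lemma 8 writes it as $\sum\lambda_iT_i+\partial W+E$, with $W$ bounded and $E$ negligible. By (2), this decomposition satisfies (a) for some large $n$, a contradiction.

Suppose that (b) fails. For each $n$, choose $r_n<1/n$ and a relation $\sum\lambda_iT_i=E+\partial W$ with
$$|\lambda|=1,\qquad N_{r_n}(W)\le1/u_n,\qquad N_{r_n}(E)<1/n,$$
where $u_n=\omega_n(r_n)$. The sequence $u$ is bounded and not negligible. Moreover, $uW$ is a chain of $\mathcal B(X)$ and $nE$ is a cycle. In homology,
$$u\sum\lambda_i[T_i]=(u/n)\,[nE].$$
The coordinates of $[nE]$ are bounded, so $u\le Cu/n$ up to a negligible error. Hence $u$ is negligible, a contradiction. ∎
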